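\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Piecewise extendable maps]{Fixed points of piecewise extendable maps of plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that a homeomorphism of a non-separating plane continuum has a
fixed point if it extends to a homeomorphism of the plane. We show that no
global extension is needed. A one-to-one map of such a continuum into itself
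has a fixed point whenever the continuum is a countable union of closed sets on
each of which the map agrees with some homeomorphism of the plane. This
includes all one-to-one maps that are differentiable with non-singular
differential. In fact, a fixed point free homeomorphism of a minimal invariant
subcontinuum cannot be extended even locally at both a point and its image.

We also consider maps with folds. A real-analytic or piecewise linear map has a
point of period at most two in each invariant non-separating continuum, unless
it interchanges two disjoint indecomposable subcontinua. The plane fixed point
problem itself is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\C$ is the plane, $\C^\infty$ is the Riemann sphere, and all maps
are continuous. For a plane continuum $X$ we write $T(X)$ for the complement of
the unbounded component of $\C\sm X$. We call $X$ \emph{non-separating} if
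$T(X)=X$. The following problem goes back to Sternbach.

\smallskip
{\bf Fixed Point Question}: {\em Must every map of a non-separating plane
continuum into itself leave some point fixed?}
\smallskip

The question is open even for homeomorphisms. Bellamy \cite{bellamy} showed
that it has a negative answer for tree-like continua if planarity is dropped.
The classical positive answers that allow an arbitrary continuum assume that
the map behaves well on a whole neighborhood of it. Cartwright and Littlewood
\cite{CL} treated orientation preserving homeomorphisms of the plane, and Bell
\cite{bell78} all homeomorphisms of the plane. Akis \cite{akis} treated smooth
maps with non-negative Jacobian and isolated singularities. Fokkink, Mayer,
Oversteegen and Tymchatyn \cite{FMOT} (see also \cite{memoir}) obtained a fixed
point for positively oriented maps, and a point of period at most two for all
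oriented maps. Blokh and Oversteegen \cite{BO} studied branched coverings of
degree $-2$.

A homeomorphism of a continuum, however, usually has no good extension, because
it may permute the strands of the continuum. In this paper we allow the map to
be arbitrary on a closed nowhere dense part of a minimal invariant
subcontinuum, and we impose no condition on orientation.

\begin{defn}\label{defs}
Let $Z\subset\C$ be compact and let $f:Z\to\C$ be a map.
\begin{enumerate}
\item $f$ is \emph{extendable at} $x\in Z$ if there are an open set
$V\ni x$ in $\C$ and an embedding $h:V\to\C$ with $h=f$ on $Z\cap V$.
\item $f$ is \emph{piecewise extendable} if $Z$ is a countable union of closed
sets on each of which $f$ agrees with a homeomorphism of the plane.
\item $f$ is \emph{tame} if the set of points at which it is not extendable is
mapped into a countable union of arcs.
\end{enumerate}
\end{defn}

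For example, the adding machine of the middle-thirds Cantor set induces a
homeomorphism of the cone over that set. It is affine on each of countably many
closed subcones, and so is piecewise extendable. It does not extend to a
homeomorphism of the plane. Restrictions of real-analytic maps and of piecewise
linear maps are tame (Proposition~\ref{classes}).

\begin{thm}\label{main}
Let $Z$ be a non-separating plane continuum and let $f:Z\to Z$ be one-to-one.
If $f$ is piecewise extendable, or tame, then $f$ has a fixed point.
\end{thm}

Bell's theorem is the case of a single piece. We prove more: if $f$ is
one-to-one and fixed point free and $X$ is a minimal invariant subcontinuum,
then there is no $x\in X$ such that $f|_X$ is extendable both at $x$ and at
$f(x)$ (Theorem~\ref{local}).

Say that $f:Z\to\C$ has a \emph{non-singular differential} at $x$ if there is
an invertible real-linear map $L$ with $f(x')-f(x)-L(x'-x)=o(|x'-x|)$ as
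$x'\to x$ in $Z$. No continuity of $L$ in $x$, and no condition on the sign of
its determinant, is assumed in the next statement.

\begin{cor}\label{diff}
A one-to-one map of a non-separating plane continuum into itself has a fixed
point if it has a non-singular differential at all but countably many points.
\end{cor}

For maps that are not one-to-one we obtain the following. Unlike oriented maps,
tame maps may fold the continuum.

\begin{thm}\label{periodtwo}
Let $Z$ be a non-separating plane continuum and let $f:Z\to Z$ be tame. Then
either $f$ has a point of period at most two, or $f$ interchanges two disjoint
indecomposable subcontinua of $Z$.
\end{thm}

The second alternative cannot occur if, for instance, all proper subcontinua of
$Z$ are arcs. Hagopian \cite{hagopian} lists as open both the Fixed Point
Question for such continua and the question whether $f^2$ can be fixed point
free.

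The proofs use Bell's notions of variation and outchannel. The existence of a
dense outchannel is due to Bell \cite{bell67} (see also
\cite{iliadis,sieklucki}), and it underlies his theorem on homeomorphisms. Its
uniqueness, also due to Bell, is proved in \cite{FMOT,memoir}. We need these
results for arbitrary crosscuts rather than for Kulkarni--Pinkall chords, so
Section~\ref{out} contains a short direct proof. We claim no novelty for the
statements of that section. Channels along which points move inward are studied
in \cite{BO}, and Lemma~\ref{baire} is close to an argument used there for
branched coverings. The new step is to compare the outchannels of $f$ and
$f^{-1}$ by asking which of two small disks each of them reaches first. This
comparison involves the map only in three small disks.

We do not answer the Fixed Point Question, even for homeomorphisms. Nor do we
obtain a fixed point for tame maps that are not one-to-one.

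\section{Tools}

\subsection{Rays and crosscuts}
Let $X$ be a non-degenerate plane continuum and put $U=\C^\infty\sm T(X)$. Let
$\varphi$ be the conformal map of $\{|w|>1\}\cup\{\infty\}$ onto $U$ for which
$\varphi(w)/w$ has a positive limit at $\infty$. On $H=\R\times(1,\infty)$ put
$z(t,r)=\varphi(re^{2\pi it})$. The \emph{external ray} of angle $t$ and its
outer parts are
\[
R_t=z(\{t\}\times(1,\infty)),\qquad R_t^r=z(\{t\}\times[r,\infty)).
\]
If $z(t,r)$ has a limit as $r\to1$, then $t$ is a \emph{landing angle}, and the
limit is denoted by $a(t)$.

A \emph{crosscut} is an open arc $C\subset U\sm\{\infty\}$ which converges at
each end to a point of $X$, and such that $\varphi^{-1}(C)$ ends at two
different points of the unit circle. It lifts to an arc in $H$ from $(\si,1)$
to $(\tau,1)$, where $\si<\tau<\si+1$. We call $\si$ and $\tau$ the
\emph{initial} and \emph{terminal} angles of $C$, and use the same words for
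its endpoints. We say that $C$ \emph{encloses} $t$ if $t\in(\si,\tau)$ modulo
$1$. The \emph{shadow} $\Sh(C)$ is the component of $U\sm C$ which does not
contain $\infty$. Shadows of disjoint crosscuts are nested or disjoint. A given
point of $U$ is outside the shadow of every crosscut of sufficiently small
diameter, since such a crosscut misses a fixed path from that point to
$\infty$.

We use the following standard facts \cite{pom}.

\begin{enumerate}
\item[(P1)] Landing angles are dense, and $a(t)$ is not constant on the landing
angles of any open interval.
\item[(P2)] An open arc in $U\sm\{\infty\}$ with two distinct endpoints in $X$
is a crosscut. The angles of a crosscut are landing angles, and its endpoints
are $a(\si)$ and $a(\tau)$. Each end of it can be joined to the corresponding
ray by arcs which shrink to the endpoint and whose lifts shrink to $(\si,1)$,
respectively $(\tau,1)$.
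\item[(P3)] For $r$ close to $1$, each point $p=z(t,r)$ lies on a crosscut
$C_p$ which encloses $t$ and meets $R_t$ only in $p$. As $r\to1$, both the
diameter of $C_p$ and the difference of its angles tend to $0$, uniformly in
$t$.
\end{enumerate}

For (P3) one takes two hyperbolic geodesics from $p$ to $X$, one on each side
of $R_t$, of length at most a constant times the distance from $p$ to $X$
\cite[Corollary 4.18]{pom}. Note that $R_t\sm R_t^r\subset\Sh(C_p)$, while
$R_t^r$ misses $\Sh(C_p)$.

For $y\notin R_t^r$, let $A(t,r;y)$ be the value at $s=r$ of the continuous
argument of $z(t,s)-y$, $s\ge r$, which tends to $2\pi t$ as $s\to\infty$. The
function $A$ is continuous, and $A(t+1,r;y)=A(t,r;y)+2\pi$. If $t$ is a landing
angle and $y\notin\ol{R_t}$, put $A(t,1;y)=\lim_{r\to1}A(t,r;y)$. This is a
continuous function of $y$. If $y\in X$, then $A(\,\cdot\,;y)$ is defined on
all of $H$. If moreover $y$ is not an endpoint of a crosscut $C$, then by (P2)
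its limits along the lift of $C$ are $A(\si,1;y)$ and $A(\tau,1;y)$.

\begin{lem}\label{recip}
Let $\si$ be a landing angle and $\si-1<t<\si$. Then for $r>1$
\[
A(\si,1;z(t,r))=A(t,r;a(\si))+\pi .
\]
If $t$ is a landing angle and $a(t)\ne a(\si)$, then also
$A(\si,1;a(t))=A(t,1;a(\si))+\pi$.
\end{lem}

\begin{proof}
Let $B(r,s)$ be the continuous argument of $z(t,r)-z(\si,s)$ on $(1,\infty)^2$
which tends to $2\pi t$ as $r\to\infty$. Then $B(r,s)\to A(t,r;a(\si))$ as
$s\to1$. For large $r$ and $s$, $B(r,s)$ is close to an argument of
$re^{2\pi it}+se^{2\pi i(\si-1/2)}$. Since $|\si-\frac12-t|<\frac12$, it
follows that $B(r,s)\to2\pi\si-\pi$ as $s\to\infty$. Hence
$A(\si,s;z(t,r))=B(r,s)+\pi$. Let $s\to1$, and for the last statement let
$r\to1$.
\end{proof}

\subsection{The standing hypothesis}

\begin{defn}
The pair $(f,X)$ satisfies the \emph{standing hypothesis} if $X$ is a plane
continuum, $f:X\to X$ is a map, $f(x)-x=e^{\ell(x)}$ for some map
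$\ell:X\to\C$, and no proper subcontinuum of $X$ is mapped into itself.
\end{defn}

In this case $X$ is non-degenerate and $f(X)=X$.

\begin{lem}\label{stand}
\begin{enumerate}
\item If $Z$ is a non-separating plane continuum and $f:Z\to Z$ is fixed point
free, then every invariant subcontinuum of $Z$ contains a continuum $X$ such
that $(f|_X,X)$ satisfies the standing hypothesis.
\item If $(f,X)$ satisfies the standing hypothesis and $f$ is one-to-one, then
$(f^{-1},X)$ satisfies it too.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $Z$ does not separate the plane, every map $Z\to\C\sm\{0\}$ has a
continuous logarithm. Choose $X$ by Zorn's Lemma.

(2) We have $f^{-1}(y)-y=-e^{\ell(f^{-1}(y))}$. If $Y\subset X$ is a continuum
and $f^{-1}(Y)\subset Y$, then $Y'=\bigcap_{n\ge0}f^{-n}(Y)$ is a continuum
with $f(Y')=Y'$. So $Y'=X$, and $Y=X$.
\end{proof}

\subsection{Variation}
Suppose that $(f,X)$ satisfies the standing hypothesis, and put
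$\theta=\operatorname{Im}\ell$. For a landing angle $t$ define the integer
\[
m(t)=\frac{A(t,1;f(a(t)))-\theta(a(t))-\pi}{2\pi}.
\]
Then $m(t+1)=m(t)+1$. The \emph{variation} of $f$ on a crosscut $C$ with angles
$\si<\tau$ is
\[
\var(f,C)=m(\si)-m(\tau).
\]
On short crosscuts this is Bell's variation, but we shall use only the next
lemma.

Let $\delta=\min_X|f(x)-x|$. Fix $0<\e<\delta/10$ such that $|x-x'|<\e$ implies
$|f(x)-f(x')|<\delta/10$ and $|\theta(x)-\theta(x')|<1/2$ for $x,x'\in X$. A
set is \emph{small} (for $f$) if its diameter is less than $\e$.

\begin{lem}\label{varlem}
Let $C$ be a small crosscut with initial endpoint $a$ and terminal endpoint
$b$.
\begin{enumerate}
\item If $\var(f,C)\ne0$ and $z(t,r)\in C$, then the straight segment from
$f(a)$ to $f(b)$ meets $R_t^r$.
\item Suppose that $f(a)\neq f(b)$ and that $K\subset\C\sm X$ is a small open
arc with endpoints $f(a)$ and $f(b)$. Then $\var(f,C)\ne0$ if and only if $K$
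is a crosscut and $C\subset\Sh(K)$. In that case $\var(f,C)=-1$ if $f(a)$ is
the terminal endpoint of $K$, and $\var(f,C)=1$ if it is the initial endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
A set of diameter less than $\delta/10$ subtends an angle less than $1/2$ at
any point whose distance from it is at least $\delta/2$. We write $\approx$ for
equality up to a sum of at most five errors, each less than $1/2$. Let
$\si<\tau$ be the angles of $C$. If $(t,r)$ is a point, or an endpoint, of the
lift of $C$, then following $A$ along that lift gives
\begin{equation}\label{vareq}
2\pi\,\var(f,C)\approx A(t,r;f(a))-A(t,r;f(b)).
\end{equation}

(1) If the segment misses $R_t^r$, then $A(t,r;\cdot)$ is continuous on it. The
right side of \eqref{vareq} is then the angle it subtends at $z(t,r)$, so
$\var(f,C)=0$.

(2) Use \eqref{vareq} with $(t,r)=(\si,1)$. If $K\not\subset U$, then $\ol K$
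misses $\ol{R_\si}$, and $\var(f,C)=0$ as in (1). Otherwise $K$ is a crosscut.
Choose its angles $\si'<\tau'$ with $\si-1<\si'<\si$. Following $A$ along $K$
gives $A(\si',1;a)\approx A(\tau',1;a)$. By Lemma~\ref{recip},
\[
A(\si,1;a(\si'))=A(\si',1;a)+\pi,\qquad
A(\si,1;a(\tau'))=A(\tau',1;a)\pm\pi .
\]
The sign is $+$ if $\tau'<\si$. It is $-$ if $\tau'>\si$, as one sees by
applying that lemma to $\tau'-1$. So
$A(\si,1;a(\tau'))-A(\si,1;a(\si'))$ is close to $-2\pi$ if $K$ encloses $\si$,
and close to $0$ otherwise. Since $\ol C\cap\ol K=\emptyset$, $K$ encloses
$\si$ exactly when $C\subset\Sh(K)$. Now (2) follows from \eqref{vareq}.
\end{proof}

\section{Outchannels}\label{out}

The following is a form of Theorems 6.5 and 7.1 of \cite{FMOT}.

\begin{thm}[Unique Outchannel, Bell]\label{outch}
Suppose that $(f,X)$ satisfies the standing hypothesis. Then there is an angle
$\al$ such that
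\begin{enumerate}
\item $\var(f,C)=-1$ for each crosscut $C$ which encloses $\al$, and
$\var(f,C)=0$ for all other crosscuts;
\item $\ol{R_\al}\sm R_\al=X$. In particular, $R_\al$ does not land.
\end{enumerate}
\end{thm}

We call $\al$ the \emph{outchannel} of $f$.

\begin{proof}
Extend $\ell$ continuously over $\C$. For this proof only, extend $f$ and
$\theta$ by $f(z)=z+e^{\ell(z)}$ and $\theta=\operatorname{Im}\ell$. Consider
the closed subset
\[
Q=\{(t,r)\in H : f(z(t,r))\in R_t^r\}
\]
of $H$. Writing $z=z(t,r)$, the function
\[
M(t,r)=\frac{A(t,r;f(z))-\theta(z)-\pi}{2\pi}
\]
is continuous and integer-valued on $H\sm Q$. If $t$ is a landing angle, then
$f(a(t))\notin\ol{R_t}$. So for all $r$ close to $1$ we have $(t,r)\notin Q$
and $M(t,r)=m(t)$.

\emph{Step 1: the angle $\al$.} Fix a landing angle $t_0$, and $r_0>1$ such
that $\{t_0\}\times(1,r_0]$ misses $Q$. For $1<\rho<r_0$, $M$ takes different
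values on the two vertical sides of $[t_0,t_0+1]\times[\rho,r_0]$. Hence $Q$
contains a continuum joining the two horizontal sides. As $\rho\to1$, some
sequence of these continua converges to a continuum which meets both the line
$r=r_0$ and the line $r=1$.

Call a bounded connected subset of $Q$ a \emph{tail} if it is closed in $H$ and
accumulates on the line $r=1$. By the boundary bumping theorem, each component
of the intersection of the above continuum with $H$ is a tail. By the same
theorem, applied to its closure, each tail contains a tail lying in
$\{r\le\rho\}$, for any $\rho>1$. So there are tails
$\Gamma_0\supset\Gamma_1\supset\cdots$ on which $r$ tends uniformly to $1$. For
each landing angle $t$, $\Gamma_n$ misses $\{t\}\times(1,\infty)$ when $n$ is
large. By (P1), the projections of the $\Gamma_n$ to the $t$-axis shrink to a
point $\al$.

\emph{Step 2: each $z(\Gamma_n)$ accumulates on all of $X$.} The set
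$X_0=\bigcap_n\ol{z(\Gamma_n)}$ is a subcontinuum of $X$. Let $x\in X_0$, and
choose $z_n\in z(\Gamma_n)$ with $z_n\to x$. Then $y_n=f(z_n)$ lies further out
on the ray through $z_n$, and $y_n\to f(x)\in X$. So the crosscuts $C_{y_n}$
shrink to $f(x)$, and $z_n\in\Sh(C_{y_n})$. Fix $N$. For large $n$, a given
point of the connected set $z(\Gamma_N)$ is outside $\Sh(C_{y_n})$, so
$z(\Gamma_N)$ meets $C_{y_n}$. Hence $f(x)\in X_0$. By minimality, $X_0=X$.

\emph{Step 3: $m$ is constant on the landing angles in $(\al,\al+1)$.} For
$(t,r)\in Q$ write $z=z(t,r)$ and $f(z)=z(t,s)$, where $s>r$. The function
\[
q(t,r)=\frac{A(t,s;z)-\theta(z)}{2\pi}
\]
is continuous and integer-valued on $Q$. So it has a constant value $q_0$ on
$\Gamma_0$. Let $\si\in(\al,\al+1)$ be a landing angle and put $a=a(\si)$. We
show that $m(\si)=q_0$.

Choose $N$ so that $\si-1<t<\si$ on $\Gamma_N$. Let $W$ be the closed round
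disk of radius $\eta$ about $a$, and let $\Omega$ be the component of $U\sm W$
containing $\infty$. For $\eta$ close to $0$, the connected set $z(\Gamma_N)$
meets $\Omega$, and by Step 2 it meets $W$. So there is $(t,r)\in\Gamma_N$ with
$z=z(t,r)\in W\cap\ol\Omega$. Put $y=f(z)=z(t,s)$. As $\eta\to0$, $C_y$ shrinks
to $f(a)$, so we may assume that $C_y\cap W=\emptyset$. Since $z\in\Sh(C_y)$,
the set $\Omega$ meets $\Sh(C_y)$. Hence it meets $C_y$, and so contains it.
Thus $y\in\Omega$.

Let $a'$ be the first point of $X$ on the segment from $z$ to $a$. The segment
$[z,a')$ lies in $U\cap W$, hence in $\Sh(C_y)$, and so misses $R_t^s$.
Therefore, as $\eta\to0$,
\[
A(t,s;z)=A(t,s;a')+o(1).
\]
The difference $A(\,\cdot\,;a')-A(\,\cdot\,;a)$ defines on $U$ the continuous
argument of $(\zeta-a')/(\zeta-a)$ which vanishes at $\zeta=\infty$. On
$\Omega$, which is connected and misses the segment $[a,a']$, it is the
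principal argument. As $y\in\Omega$, this gives $A(t,s;a')=A(t,s;a)+o(1)$. Now
Lemma~\ref{recip} yields
\begin{align*}
2\pi q_0&=A(t,s;a)-\theta(a)+o(1)\\
&=A(\si,1;y)-\pi-\theta(a)+o(1)=2\pi m(\si)+o(1).
\end{align*}
Hence $m(\si)=q_0$.

\emph{Step 4.} By Step 3 and the relation $m(t+1)=m(t)+1$, every crosscut which
encloses $\al$ has variation $-1$. Let $x$ be a point of the continuum
$\Pi=\ol{R_\al}\sm R_\al\subset X$, and let $p\to x$ along a sequence in
$R_\al$. By Lemma~\ref{varlem}(1), the segment joining the images of the
endpoints of $C_p$ meets $R_\al$. These segments shrink to $f(x)$, so
$f(x)\in\Pi$. By minimality $\Pi=X$, which is (2). In particular, $\al$ is not
an angle of any crosscut, and (1) follows from Step 3.
\end{proof}

\begin{cor}\label{indec}
Suppose that $(f,X)$ satisfies the standing hypothesis. Then distinct rays do
not land at the same point, $X$ is indecomposable, and every arc meets $X$ in a
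nowhere dense subset of $X$.
\end{cor}

\begin{proof}
Let $Y\subset X$ be a continuum, possibly a point, and let
$\al<\si<t<\tau<\al+1$, where $\si,t,\tau$ are landing angles. We claim:
\begin{equation}\label{interval}
\text{if } a(\si),a(\tau)\in Y,\text{ then } a(t)\in Y .
\end{equation}
If not, a closed disk $D$ about $a(t)$ misses the connected set
$R_\si\cup Y\cup R_\tau$. Both $R_t$ and $R_\al$ meet $D$. Their outer parts up
to $D$, together with $\infty$ and an arc in $D$, form a simple closed curve.
It misses that connected set and separates $R_\si$ from $R_\tau$, which is
absurd.

The first assertion follows from \eqref{interval} and (P1). By (P3) and
Theorem~\ref{outch}(2), each non-empty open subset of $X$ contains points
$a(t)$ with $t>\al$ arbitrarily close to $\al$. If a proper subcontinuum $Y$
had interior in $X$, we could apply this alternately to its interior and to
$X\sm Y$, contradicting \eqref{interval}. So $X$ is indecomposable. Finally, a
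non-empty open subset of $X$ contains a non-degenerate continuum. If the open
set lay in an arc, that continuum would be an arc with interior in $X$, which
is impossible in an indecomposable continuum.
\end{proof}

In particular, $X$ has no cut points, and the two endpoints of each crosscut
are distinct.

\section{Two disks}

Assume that $X$ has no cut points. Let $W$ and $W'$ be disjoint closed
topological disks, each with a point of $X$ in its interior. The boundary of
each of them meets $X$ in at least two points. So the components of
$U\cap\bd W$ and of $U\cap\bd W'$ are pairwise disjoint crosscuts. We call them
\emph{gates}. A compact subset of $U$ meets only finitely many gates. Hence
each point of $U$ lies in the shadows of only finitely many gates. If some gate
encloses an angle $t$, there is therefore an outermost such gate. We say that
$t$ \emph{reaches $W$ first} if this gate lies in $\bd W$, and that $t$
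\emph{reaches $W'$ first} if it lies in $\bd W'$.

\begin{lem}[Two Disk Lemma]\label{twodisk}
\begin{enumerate}
\item If $R_t$ accumulates at a point of $X$ in the interior of $W$, then some
gate in $\bd W$ encloses $t$. The same holds for $W'$.
\item There are no angles $t_1<t_2<t_3<t_4<t_1+1$ such that $t_1$ and $t_3$
reach one of the disks first, while $t_2$ and $t_4$ reach the other first.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (P3) some crosscut $C_p$, $p\in R_t$, lies in the interior of $W$. The
set $U\cap\bd W$ separates $C_p$ from $\infty$ in the simply connected domain
$U$, so one of its components does. That gate encloses $t$.

(2) Suppose that such angles exist, with $t_1$ and $t_3$ reaching $W$ first.
Let $G_i$ be the outermost gate enclosing $t_i$. No $G_i$ lies in the shadow of
another gate, so any two of them are equal or enclose disjoint intervals. As
they lie alternately in $\bd W$ and $\bd W'$, they are distinct. Each $G_i$
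lies in the boundary of the component $\Omega$ of $U\sm(W\cup W')$ which
contains $\infty$. Join $\infty$ to a point of $G_i$ by an arc $J_i$ which lies
in $\Omega$ except for its last point, so that these arcs meet only in
$\infty$. They can be prolonged disjointly through the shadows $\Sh(G_i)$, so
their cyclic order at $\infty$ is that of the $t_i$. Now $J_1$, $J_3$ and an
arc in $W$ form a simple closed curve which separates $J_2\sm\{\infty\}$ from
$J_4\sm\{\infty\}$. But $W'$ misses this curve and meets both of these sets.
\end{proof}

\section{Extendable maps}

In this section $(f,X)$ satisfies the standing hypothesis, and $\al$ is the
outchannel of $f$.

\begin{defn}[Chart]
A \emph{chart} for $f$ is a homeomorphism $h:V\to V'$ between small open
subsets of $\C$ meeting $X$, such that $h=f$ on $X\cap V$ and
$h(X\cap V)=X\cap V'$. Charts $h_0:V_0\to V_1$ and $h_1:V_1\to V_2$ are called
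\emph{consecutive}.
\end{defn}

The restriction of a chart to an open set meeting $X$ is again a chart. So if
there are consecutive charts, there are consecutive charts with $V_0,V_1,V_2$
of arbitrarily small diameter. The domain and range of a chart are disjoint.

\begin{lem}\label{flip}
Let $h:V\to V'$ be a chart and let $C$ be a crosscut which encloses $\al$, with
$\ol C\subset V$. Then $h(C)$ is a crosscut which encloses $\al$, and
$C\subset\Sh(h(C))$. Moreover, $f$ takes the initial endpoint of $C$ to the
terminal endpoint of $h(C)$, and the terminal endpoint to the initial one.
\end{lem}

\begin{proof}
The small open arc $h(C)$ misses $X$, and its endpoints are the images of those
of $C$. By Theorem~\ref{outch}, $\var(f,C)=-1$. Apply Lemma~\ref{varlem}(2)
with $K=h(C)$.
\end{proof}

Let $N$ be the closed set of points at which $f:X\to X$ is not extendable.

\begin{lem}\label{baire}
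If $f(N)$ is nowhere dense in $X$, then $f$ has two consecutive charts.
\end{lem}

\begin{proof}
Let $O\subset\C$ be an open set which meets $X$. We find a chart with range in
$O$. Cover $X\sm N$ by countably many closed disks $D_j$, each lying in the
open domain of an embedding $h_j$ which agrees with $f$ on the points of $X$ in
that domain. The closed sets $f(N)$ and $f(X\cap D_j)$ cover $f(X)=X$. By the
Baire Category Theorem there are $j$ and an open set $V'\subset O$ with
$\emptyset\ne X\cap V'\subset f(X\cap D_j)$. The range of $h_j$ is open, so we
may shrink $V'$ to lie in it, and so that $V'$ and $V=h_j^{-1}(V')$ are small.
Then $h_j(X\cap V)=f(X\cap V)\subset X\cap V'$. The reverse inclusion holds
because $X\cap V'\subset h_j(X\cap D_j)$. So $h_j|_V$ is a chart.

Now take any chart $h_1$, and then a chart $h_0$ whose range lies in the domain
of $h_1$. Restrict $h_1$ to the range of $h_0$.
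\end{proof}

\begin{cor}\label{havecharts}
If $f$ is tame, or one-to-one and piecewise extendable, then $f$ has two
consecutive charts.
\end{cor}

\begin{proof}
If $f$ is tame, the compact set $f(N)$ lies in a countable union of arcs. It is
nowhere dense in $X$ by Corollary~\ref{indec} and Baire's theorem. If $f$ is
piecewise extendable, then by Baire's theorem the interiors in $X$ of the
pieces have a dense union, and this union misses $N$. So $N$ is nowhere dense.
When $f$ is a homeomorphism of $X$, so is $f(N)$.
\end{proof}

Tameness and piecewise extendability pass to restrictions to closed subsets.
The next proposition supplies examples of both.

\begin{prop}\label{classes}
Let $Z$ be a plane continuum and let $f:Z\to\C$ be a map.
\begin{enumerate}
\item If $f$ is the restriction of a real-analytic or piecewise linear map $F$
defined near $Z$, then $f$ is tame.
\item If $f$ has a non-singular differential at all but countably many points,
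then $f$ is piecewise extendable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A piecewise linear map is a local homeomorphism off the edges and the
collapsed triangles, and these are mapped onto segments or points. Let $F$ be
real-analytic and non-constant on a connected neighborhood of $Z$. It is a
local homeomorphism where its Jacobian is non-zero. The zero set of a non-zero
real-analytic function is a countable union of points and analytic arcs, and
$F$ maps such a set into a countable union of arcs. This settles the case where
the Jacobian does not vanish identically. If it does, apply the same remark to
the set where $DF=0$, and the constant rank theorem to its complement.

(2) We use a standard decomposition. For an invertible matrix $L$ with rational
entries and $n\ge1$, let $Z_{L,n}$ be the closed set of all $x\in Z$ such that
\[
|f(x')-f(x)-L(x'-x)|\le\frac{|x'-x|}{2\|L^{-1}\|}
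\quad\text{for all } x'\in Z\text{ with }|x'-x|<1/n .
\]
These sets cover all but countably many points of $Z$. Split each of them into
finitely many closed sets of diameter less than $1/n$. On such a piece, $f-L$
has Lipschitz constant at most $1/(2\|L^{-1}\|)$. By Kirszbraun's theorem it
extends to a map $E$ of the plane with the same Lipschitz constant. By the
contraction principle, $L+E$ is a homeomorphism of the plane. The remaining
points may be taken as pieces.
\end{proof}

\section{Fixed points for one-to-one maps}

\begin{thm}\label{local}
Suppose that $(f,X)$ satisfies the standing hypothesis and that $f$ is
one-to-one. Then $f$ does not have two consecutive charts. In particular, there
is no $x\in X$ such that $f$ is extendable both at $x$ and at $f(x)$.
\end{thm}

\begin{proof}
Since $f$ is a homeomorphism of $X$, local extensions at $x$ and $f(x)$
restrict to consecutive charts. So it suffices to prove the first assertion.
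Suppose that $h_0:V_0\to V_1$ and $h_1:V_1\to V_2$ are consecutive charts. By
Lemma~\ref{stand}, $(f^{-1},X)$ satisfies the standing hypothesis. Let $\al$
and $\be$ be the outchannels of $f$ and $f^{-1}$. After shrinking the $V_i$, we
may assume that $h_1^{-1}$ and $h_0^{-1}$ are charts for $f^{-1}$.

\emph{Four angles.} By Theorem~\ref{outch}(2) and (P3) there is a crosscut
$G_2$ which encloses $\be$, with $\ol{G_2}\subset V_2$. Put
$G_1=h_1^{-1}(G_2)$ and $G_0=h_0^{-1}(G_1)$. By Lemma~\ref{flip} for $f^{-1}$,
these are crosscuts which enclose $\be$, and
\[
G_2\subset\Sh(G_1),\qquad G_1\subset\Sh(G_0).
\]
Let $b_i$ be the initial endpoint of $G_i$. Each of the two steps interchanges
initial and terminal endpoints, so $f^2(b_0)=b_2$. Choose the initial angle
$\si_i$ of $G_i$ in $(\be-1,\be)$. Then $\si_0\le\si_1\le\si_2<\be$. Since
$V_0\cap V_1=\emptyset$, we have $b_0\ne b_1$, and so $\si_0<\si_2$. By
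Corollary~\ref{indec}, $b_0\ne b_2$.

The crosscut $G_0$ does not enclose $\al$. Otherwise Lemma~\ref{flip} for $f$
would give $G_0\subset\Sh(G_1)$, whereas $G_1\subset\Sh(G_0)$. Also $R_\al$
does not land. So, after adding an integer to $\al$,
\begin{equation}\label{order}
\al<\si_0<\si_2<\be<\al+1 .
\end{equation}

\emph{Two disks.} Let $W_0\subset V_0$ be a closed round disk centered at
$b_0$, and put $W_2=h_1h_0(W_0)$. This is a closed topological disk with $b_2$
in its interior. Since $b_0\notin\ol{R_{\si_2}}$ and
$b_2\notin\ol{R_{\si_0}}$, we can choose $W_0$ so that
\[
W_0\cap W_2=\emptyset,\qquad W_0\cap R_{\si_2}=\emptyset,\qquad
W_2\cap R_{\si_0}=\emptyset .
\]
Consider the gates of $W_0$ and $W_2$. By Lemma~\ref{twodisk}(1), each of the
four angles in \eqref{order} reaches one of these disks first.

A gate which encloses an angle meets the ray of that angle. Hence $\si_0$
reaches $W_0$ first, and $\si_2$ reaches $W_2$ first.

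Let $C\subset\bd W_0$ be any gate which encloses $\al$. Applying
Lemma~\ref{flip} twice, we see that $h_1h_0(C)$ is a gate in $\bd W_2$ which
encloses $\al$ and has $C$ in its shadow. So $C$ is not the outermost gate
enclosing $\al$. Hence $\al$ reaches $W_2$ first. The same argument for
$f^{-1}$ shows that $\be$ reaches $W_0$ first.

Thus the angles in \eqref{order} reach $W_2$, $W_0$, $W_2$, $W_0$ first, in
this order. This contradicts Lemma~\ref{twodisk}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{diff}]
Suppose that $f:Z\to Z$ is as in Theorem~\ref{main} and has no fixed point. By
Lemma~\ref{stand} there is a continuum $X\subset Z$ such that $(f|_X,X)$
satisfies the standing hypothesis. By Corollary~\ref{havecharts}, $f|_X$ has
two consecutive charts, contrary to Theorem~\ref{local}. Corollary~\ref{diff}
now follows from Proposition~\ref{classes}(2).
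\end{proof}

\section{Points of period two}

If $f$ is not one-to-one, we no longer have the second channel $\be$. We can
still compare $f$ with its square.

\begin{thm}\label{square}
If both $(f,X)$ and $(f^2,X)$ satisfy the standing hypothesis, then $f$ does
not have two consecutive charts.
\end{thm}

\begin{proof}
Suppose that $h_0:V_0\to V_1$ and $h_1:V_1\to V_2$ are consecutive charts. We
may assume that the $V_i$ are also small for $f^2$. Choose a crosscut $C$ which
encloses the outchannel of $f$, with $\ol C\subset V_0$. By Lemma~\ref{flip},
applied twice, $K=h_1h_0(C)$ is a crosscut with $C\subset\Sh(K)$, and $f^2$
takes the initial endpoint of $C$ to the initial endpoint of $K$. By
Lemma~\ref{varlem}(2), $\var(f^2,C)=1$. This contradicts
Theorem~\ref{outch}(1) for $f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodtwo}]
Suppose that $f^2$ has no fixed point in $Z$. By Lemma~\ref{stand} there are
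continua $Y\subset X\subset Z$ such that $(f|_X,X)$ and $(f^2|_Y,Y)$ satisfy
the standing hypothesis. By Corollary~\ref{indec}, both are indecomposable. By
Corollary~\ref{havecharts} and Theorem~\ref{square}, $Y\ne X$. Since
$f^2(Y)=Y$ and $f(X)=X$, also $f(Y)\ne X$. If $Y$ met $f(Y)$, their union would
be an invariant continuum, hence all of $X$. This is impossible because $X$ is
indecomposable. So $Y$ and $f(Y)$ are disjoint, and $f$ interchanges them.

Finally, let $Y'\subset f(Y)$ be a continuum with $f^2(Y')\subset Y'$. Then
$f(Y')$ is an $f^2$-invariant subcontinuum of $Y$. So $f(Y')=Y$, and
$Y'\supset f^2(Y')=f(Y)$. Thus $(f^2|_{f(Y)},f(Y))$ satisfies the standing
hypothesis, and $f(Y)$ is indecomposable too.
\end{proof}

\begin{cor}
Let $Z$ be a non-separating plane continuum which does not contain two disjoint
non-degenerate indecomposable continua. Then every real-analytic or piecewise
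linear map, defined near $Z$ and taking $Z$ into itself, has a point of period
at most two in $Z$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{periodtwo} with Proposition~\ref{classes}(1).
\end{proof}

\end{document}
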